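\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Deformed diagonal harmonics]
{Deformed diagonal harmonics in many sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron, Borie and Thi\'ery conjectured that the Steenrod deformation of the space of
diagonal harmonics, in any number of sets of variables, is isomorphic to the undeformed
space. We disprove this conjecture for the symmetric group. If the number of sets and the
rank $n$ are large enough, then the generic deformation has strictly smaller dimension.
The same holds for all groups $G(m,p,n)$, with bounds independent of $m$ and $p$, and for
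the deformation given by weighted power sums. We use shift operators to derive from the
conjecture a division property of an algebra of moments, and refute this property by a
dimension count on secant varieties.
\end{abstract}

\maketitle

\section{Introduction}

Over the past thirty years the coinvariant algebra of the symmetric group $S_n$ has been
generalized in two directions. In the first one, the group acts diagonally on $r$ sets of $n$
variables. The case $r=2$ was settled in \cite{Ha1,Ha2}. For larger $r$ we refer to \cite{Be} and
to the recent preprints \cite{Er1,Er2}, the second of which gives counterexamples to conjectures
of Haiman in dimension greater than two. In the other direction, the power sums are replaced by
the operators $\sum_j x_j^k(1+qx_j\partial_{x_j})$, which come from the {\em rational Steenrod
algebra}. Wood's {\em rational hit conjecture} \cite{Wo} and its extension by Hivert and Thi\'ery
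\cite{HT} predict that the quotient by the images of these operators is still the graded regular
representation. This problem is studied in \cite{BGW,DM} and in the recent preprint \cite{Do}.
Bergeron, Borie and Thi\'ery \cite{BBT} combined the two directions. They defined a
$q$-deformation of diagonal harmonics for every $r$ and every group $G(m,p,n)$, and conjectured
that, for generic $q$, it is isomorphic to the undeformed space as a graded module.

We show here that the conjecture of \cite{BBT} is false for the symmetric group. More precisely,
there are $r_0$ and $n_0$ such that, for all $r\geq r_0$ and $n\geq n_0$, the generic deformation
has strictly smaller dimension than the undeformed space, and the loss occurs already in a degree
which exceeds $n$ by at most a constant. The same $r_0$ and $n_0$ serve for all groups $G(m,p,n)$.
The dimension also drops if the power sums are given generic weights, a deformation which was
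considered for one and two sets of variables in \cite{BGW}. These results are collected in
Theorem~\ref{thm main}. Our value of $r_0$ is very large, and we make no claim about small $r$.

The proof has two independent parts. First we construct explicit syzygies between power sums and
show that they can be deformed only if a certain {\em moment algebra} is closed under a division
operation. The graded pieces of this algebra are the symmetric parts of the polygraph rings of
\cite{Ha1}, taken in arbitrary dimension. Then we show that such a division would force a secant
variety to contain certain lines as soon as it meets them in sufficiently many points, and we use
this to produce a family whose dimension is too large. Counting parameters in this way goes back
to Iarrobino's construction of non-smoothable algebras \cite{Ia}; see \cite{BB} for its relation to
secant varieties. Our degenerations by weights are similar to those of \cite{Dr}. The only deep
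result which we use is the Alexander--Hirschowitz theorem.

Section~\ref{s2} fixes the notation and recalls the known results that we need.
In Section~\ref{s3} we introduce the moment algebra and relate it to the deformation.
Section~\ref{s4} gives the geometric consequence of the division property, and
Section~\ref{s5} shows that this property fails. The main result is deduced in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Diagonal coinvariants}\label{s2.1}

The ground field is $\mathbb C$. Write $r=d+1$, let
$\mathbb C[\xi]=\mathbb C[\xi_0,\dots,\xi_d]$, and let $\mathfrak n$ be the ideal generated by the
variables. The group $W=G(m,p,n)$ acts diagonally on the algebra $R=\mathbb C[\xi]^{\otimes n}$ of
polynomials in an $r\times n$ matrix of variables. The symmetric group is the case $m=p=1$. For
$f\in\mathbb C[\xi]$, we denote by $f(X_j)$ the copy of $f$ in the $j$-th column, and $E_j$ stands
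for the Euler operator of this column. Let $I\subset R$ be the ideal generated by the
$W$-invariants without constant term. The quotient $R/I$ is finite dimensional.

Let $A\subset\mathbb C[\xi]$ be the span of the monomials of degree divisible by $m$. Put
$\mathfrak m=A\cap\mathfrak n$ and
$$
P_f=\sum_{j=1}^n f(X_j),\qquad f\in\mathfrak m.
$$
In every monomial of a $W$-invariant, the degrees of all columns have the same residue modulo $m$.
The invariants with residue zero form the algebra $(A^{\otimes n})^{S_n}$, which is generated by
the $P_f$, see Subsection~\ref{s2.3}. Those with a non-zero residue generate an ideal
$\mathfrak e$, which is zero for $p=1$. Thus
\begin{equation}\label{eq I}
I=\mathfrak e+\sum_{f\in\mathfrak m}P_fR,\qquad \mathfrak e\subset\mathfrak n^{\otimes n}.
\end{equation}

\subsection{The two deformations}\label{s2.2}

For $q\in\mathbb C$ and $\mathbf b\in\mathbb C^n$, consider the graded subspaces
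\begin{align*}
I(q)&=\mathfrak e+\sum_{f\in\mathfrak m}\Big(\sum_{j=1}^nf(X_j)(1+qE_j)\Big)R,\\
I[\mathbf b]&=\mathfrak e+\sum_{f\in\mathfrak m}\Big(\sum_{j=1}^nb_jf(X_j)\Big)R.
\end{align*}
We have $I(0)=I[(1,\dots,1)]=I$. The space of {\em deformed diagonal harmonics} is the orthogonal
complement of $I(q)$ with respect to the differentiation pairing. For $S_n$, this is the common
kernel of the operators $\sum_j(1+qE_j)f(\partial_{X_j})$, where $f\in\mathfrak n$. It has the same
Hilbert series as $R/I(q)$, and we work with the quotient.

In each degree, the dimension of $R/I(q)$ takes its minimal value for all but finitely many $q$.
This minimum is the dimension for {\em generic} $q$, that is, over the field $\mathbb C(q)$. The
conjecture of \cite{BBT} says that $R/I(q)$, for generic $q$, and $R/I$ are isomorphic as graded
$W$-modules, after extension of scalars. The syzygies constructed below do not involve
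$\mathfrak e$, so nothing would change if its generators were also deformed polynomially in $q$.

\subsection{Multisymmetric functions}\label{s2.3}

We recall the relations between power sums, cf.\ \cite{Va}. Let $\Lambda$ be the algebra of
symmetric functions in infinitely many copies of $A$. It has a basis of orbit sums, indexed by
finite multisets of monomials in $\mathfrak m$. A product of $k$ power sums of monomials is a
non-zero multiple of the corresponding orbit sum with $k$ parts, plus orbit sums with fewer parts.
Hence these power sums generate $\Lambda$ freely.

Restriction to $N$ copies maps $\Lambda$ onto $(A^{\otimes N})^{S_N}$, and the kernel is spanned by
the orbit sums with more than $N$ parts. The orbit sums with exactly $k$ parts have the same span
as the elementary symmetric functions
$$
e_k(f)=e_k(f(X_1),f(X_2),\dots),\qquad f\in\mathfrak m,
$$
as one sees by expanding $e_k(f)$ in the coefficients of $f$. In particular, the images of the
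$e_N(f)$ span $(\mathfrak m^{\otimes N})^{S_N}$.

\subsection{Sums of powers of linear forms}\label{s2.4}

We use the following special case of the Alexander--Hirschowitz theorem \cite{AH}. See \cite{BO}
for the formulation in terms of sums of powers.

\begin{theorem}\label{thm AH}
Let $\nu\geq 6$ and $a\in\{3,4\}$. For every $k$, the image of the map
$$
(\mathbb C^\nu)^k\to S^a\mathbb C^\nu,\qquad
(\zeta_1,\dots,\zeta_k)\mapsto\zeta_1^a+\dots+\zeta_k^a,
$$
has dimension $\min\{k\nu,\binom{\nu+a-1}{a}\}$.
\end{theorem}

Put $\rho_0=\rho_1=1$, $\rho_2=\nu$ and $\rho_3=\lceil\binom{\nu+2}{3}/\nu\rceil$. For $\nu\geq6$
and $0\leq a\leq3$, the linear combinations of $\rho_a$ powers $\zeta^a$ are then dense in
$S^a\mathbb C^\nu$.

\section{The moment algebra and an obstruction to the deformation}\label{s3}

\subsection{Shift operators preserving the moment algebra}\label{s3.1}

Let $B=\mathbb C[y_1,\dots,y_d]$ and $s\geq1$. Consider the algebra $\mathbb C[Y,c]$ of polynomial
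functions of points $Y_1,\dots,Y_s\in\mathbb C^d$ and scalars $c_1,\dots,c_s$. For $g\in B$, put
$$
\langle g\rangle=\sum_{i=1}^sc_i\,g(Y_i).
$$
The {\em moment algebra} $\mathcal M=\mathcal M_{d,s}\subset\mathbb C[Y,c]$ is generated by the
coordinates of the $Y_i$ and by all $\langle g\rangle$. It is graded both by the degree in $Y$
and by the degree in $c$.

\begin{definition}\label{def division}
The pair $(d,s)$ has the {\em division property} if every $F\in\mathbb C[Y,c]$ with
$c_1F\in\mathcal M$ belongs to $\mathcal M[\langle1\rangle^{-1}]$.
\end{definition}

\begin{example}
{\rm For $d=1$ and $s=2$, the element $\langle y_1\rangle-Y_2\langle1\rangle=c_1(Y_1-Y_2)$ of
$\mathcal M$ is divisible by $c_1$, and the quotient lies in $\mathcal M$. On the other hand,
$c_1\notin\mathcal M$ whenever $s\geq2$, as one sees by setting $Y_1=Y_2$.}
\end{example}

Denote by $\tau_i$ the automorphism of $\mathbb C[Y,c]$ which replaces $c_i$ by $c_i+1$.

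\begin{lemma}\label{lem shifts}
For $l\in\mathbb Z$ and $g\in B$, the operators $\tau_i^l$ and
$\sum_{i=1}^sg(Y_i)c_i\tau_i^l$ preserve $\mathcal M$.
\end{lemma}

\begin{proof}
Both operators are $\mathbb C[Y]$-linear. The first claim follows from
$\tau_i^l\langle g\rangle=\langle g\rangle+l\,g(Y_i)$. The second operator sends
$\langle g_1\rangle\cdots\langle g_k\rangle$ to
$$
\sum_{T\subset\{1,\dots,k\}}l^{|T|}\Big\langle g\prod_{t\in T}g_t\Big\rangle
\prod_{t\notin T}\langle g_t\rangle.\qedhere
$$
\end{proof}

As with the Gelfand-Zeitlin type operators in \cite{MV}, the symmetric sum of shift operators
preserves an algebra which its individual summands do not preserve.

In the rest of this section $n=s+N$, where $N\geq1$. We embed $B[x]$ into $A$ by
$$
x=\xi_0^m,\qquad y_a=\xi_0^{m-1}\xi_a,
$$
and write $x_i$ and $Y_i$ for the copies of $x$ and $(y_1,\dots,y_d)$ in the $i$-th column,
$1\leq i\leq s$. A monomial of $\mathfrak m$ has the form $x^l\beta$, where $\beta$ is a monomial
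of $B$, $l\in\mathbb Z$ and $l+\deg\beta\geq1$. Let $\mathfrak p\subset B[x^{\pm1}]$ be the span of
all Laurent monomials satisfying this inequality, so that $\mathfrak m\subset\mathfrak p$.
For $\mathbf a\in\mathbb Z^s$, we put $|\mathbf a|=\sum_ia_i$ and
$x^{\mathbf a}=\prod_ix_i^{a_i}$. If $\Psi\in\mathbb C[Y,c]$, then
$\Psi(\mathbf a)\in\mathbb C[Y]$ denotes its value at $c=\mathbf a$.

\subsection{A family of syzygies}\label{s3.2}

In this subsection all sums over $\mathbf a$ run over $\mathbb Z_{\geq0}^s$.

\begin{proposition}\label{prop syzygy}
Assume that $F\in\mathbb C[Y,c]$ and $c_1F\in\mathcal M$. Put
$$
\widehat F=\sum_{|\mathbf a|=N+2,\ a_1\geq1}F(\mathbf a)x^{\mathbf a}.
$$
Then there are $g_f\in R$, indexed by the monomials $f\in\mathfrak m$ and almost all zero, with
$$
\sum_fP_fg_f=0\qquad\text{and}\qquad\sum_ff(X_1)g_f\equiv\widehat F\pmod I.
$$
\end{proposition}

\begin{proof}
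Let $K\subset R\oplus R$ be the $R$-submodule generated by the pairs $(P_f,f(X_1))$ and $(0,P_f)$,
where $f\in\mathfrak m$. It is enough to show that $(0,\widehat F)\in K$.

Fix $f\in\mathfrak m$ and consider the following power series in $t$:
$$
\ell_j=-\log(1-tf(X_j)),\qquad P=\sum_{j=1}^n\ell_j,\qquad
\Pi=\prod_{i=1}^s(1-tf(X_i))^{-1}.
$$
The coefficients of $(P,\ell_1)$ and of $(0,P)$ lie in $K$. Multiplying the first pair by
$\Pi\cdot(1-e^{-P})/P$ and subtracting a multiple of the second one, we see that the coefficients
of $(\Pi-\Pi e^{-P},\ell_1\Pi)$ lie in $K$. The series
$\Pi e^{-P}=\prod_{j>s}(1-tf(X_j))$ is a polynomial of degree at most $N$. Put
$H_a=1+\frac12+\dots+\frac1a$ and $H_0=0$, so that $-\log(1-t)/(1-t)=\sum_aH_at^a$. Taking the
coefficient of $t^k$, we obtain
$$
\sum_{|\mathbf a|=k}\ \prod_{i=1}^sf(X_i)^{a_i}\cdot(1,H_{a_1})\in K
\qquad\text{for all }k>N.
$$
Now take $f=x(1+t_1g_1)\cdots(1+t_lg_l)$, where $g_1,\dots,g_l\in B$. The coefficient of
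$t_1\cdots t_l$ in $\prod_if(X_i)^{a_i}$ is
$(\langle g_1\rangle\cdots\langle g_l\rangle)(\mathbf a)\,x^{\mathbf a}$. As $K$ is an $R$-module,
it follows that
$$
\Gamma_k(\Psi):=\sum_{|\mathbf a|=k}\Psi(\mathbf a)x^{\mathbf a}\cdot(1,H_{a_1})\in K
\qquad\text{for all }\Psi\in\mathcal M\text{ and }k>N.
$$
The element $G=c_1F$ vanishes at $c_1=0$, and $\tau_1G\in\mathcal M$ by Lemma~\ref{lem shifts}.
Therefore $K$ contains
$$
\Gamma_{N+2}(G)-x_1\Gamma_{N+1}(\tau_1G)
=\sum_{|\mathbf a|=N+2,\ a_1\geq1}G(\mathbf a)x^{\mathbf a}\cdot(0,H_{a_1}-H_{a_1-1})
=(0,\widehat F).\qedhere
$$
\end{proof}

\subsection{Coefficients of the elements of $I$}\label{s3.3}

Let $Z=\sum_{\mathbf a}Z_{\mathbf a}x^{\mathbf a}$ be a Laurent polynomial in $x_1,\dots,x_s$ with
coefficients in $\mathbb C[Y]$. Assume that $Z$ has {\em bidegree} $(k,e)$, that is, it is
homogeneous of degree $k$ in $x$ and of degree $e$ in $Y$. For an integer $\kappa\geq0$, we say
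that $Z$ has {\em level} $\kappa$ if there is $\Psi\in\mathcal M$, of degree at most $\kappa$ in
$c$, such that
$$
Z_{\mathbf a}=\Psi(\mathbf a)\qquad\text{whenever }|\mathbf a|=k\text{ and all }a_i\geq\kappa.
$$
The elements of a given bidegree and of level $\kappa$ form a vector space, which increases
with $\kappa$.

\begin{proposition}\label{prop level}
Let $Z\in I\cap\mathbb C[x_1,\dots,x_s,Y]$ have bidegree $(k,e)$, where $k\geq N$.
Then $Z$ has level $k+2e-N$.
\end{proposition}

\begin{proof}
\noindent{\it Step 1.}
Let $h_l$ denote the complete symmetric polynomial of degree $l$, and let
$\mathfrak b\subset A^{\otimes s}$ be the ideal generated by all $h_l(f(X_1),\dots,f(X_s))$ with
$f\in\mathfrak m$ and $l\geq N$. We claim that $Z\in\mathfrak b$.

Write $Z$ according to \eqref{eq I}, project onto the span $A^{\otimes n}$ of the monomials whose
column degrees are divisible by $m$, and average over permutations of the last $N$ columns. This
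shows that $Z$ lies in the ideal of $A^{\otimes s}\otimes(A^{\otimes N})^{S_N}$ generated by the
$P_f$ and by $(\mathfrak m^{\otimes N})^{S_N}$. The homomorphism $\Lambda\to A^{\otimes s}$ which
sends the power sum of $f$ to $-\sum_{i\leq s}f(X_i)$ sends $e_l(f)$ to
$(-1)^lh_l(f(X_1),\dots,f(X_s))$. By Subsection~\ref{s2.3}, it induces a homomorphism
$$
A^{\otimes s}\otimes(A^{\otimes N})^{S_N}\longrightarrow A^{\otimes s}/\mathfrak b
$$
of $A^{\otimes s}$-algebras, which kills the $P_f$ and $(\mathfrak m^{\otimes N})^{S_N}$.
The claim follows.

\noindent{\it Step 2.}
For $g_1,\dots,g_t\in\mathfrak p$, consider the operator
$$
\nabla(g_1,\dots,g_t)=\sum_{i_1,\dots,i_t=1}^sg_1(X_{i_1})\cdots g_t(X_{i_t})\,
\partial_{x_{i_1}}\cdots\partial_{x_{i_t}}
$$
on $\mathbb C[x_1^{\pm1},\dots,x_s^{\pm1},Y]$. We have
$$
\nabla(g)\nabla(g_1,\dots,g_t)=\nabla(g,g_1,\dots,g_t)
+\sum_{j=1}^t\nabla(g_1,\dots,g\,\partial_xg_j,\dots,g_t),
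$$
and $g\,\partial_xg_j\in\mathfrak p$ for $g\in\mathfrak p$. By induction, all these operators lie
in the algebra generated by the $\nabla(g)$. Taylor's formula expresses
$h_l(f(X_1),\dots,f(X_s))$ as a linear combination of the elements
$\nabla(f-x,\dots,f-x)h_l(x_1,\dots,x_s)$. Hence $Z$ is a linear combination of elements of
bidegree $(k,e)$, each obtained from some $h_l(x_1,\dots,x_s)$, with $l\geq N$, by successively
applying operators $\nabla(g)$ and multiplications by $g(X_i)$, for monomials $g\in\mathfrak p$.

\noindent{\it Step 3.}
The polynomial $h_l(x_1,\dots,x_s)$ has level $0$, and $0\leq l-N$. It remains to check that none
of the operations of Step~2 raises the level by more than it raises the quantity
$\deg_x+2\deg_Y$. Let $Z'$ have level $\kappa$, with corresponding polynomial $\Psi$, and let
$g=x^j\beta$, where $j+\deg\beta\geq1$.

The product $g(X_i)Z'$ has level $\kappa+\max(0,j)$, with polynomial
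$\beta(Y_i)\tau_i^{-j}\Psi$, and we have $\max(0,j)\leq j+2\deg\beta$.

The operator $\nabla(x)$ acts on $Z'$ by a scalar. For $g\neq x$, the element $\nabla(g)Z'$ has
level $\kappa+\max(1,j-1)$, with polynomial
$$
\sum_{i=1}^s\beta(Y_i)(c_i-j+1)\tau_i^{1-j}\Psi.
$$
This polynomial lies in $\mathcal M$ by Lemma~\ref{lem shifts}. Finally,
$\max(1,j-1)\leq j-1+2\deg\beta$, because either $\deg\beta\geq1$, or $\beta=1$ and $j\geq2$.
\end{proof}

\subsection{The obstruction}\label{s3.4}

\begin{theorem}\label{thm obstruction}
Assume that the division property fails for some pair $(d_0,s)$. Then there are $n_0$ and $e_0$
such that the following holds for all $r>d_0$, all $n\geq n_0$ and every group $G(m,p,n)$.
\begin{enumerate}[$($a$)$]
\item\label{obs a} There is $k\leq m(n+e_0)$ such that $\dim I(q)_k>\dim I_k$ for all but finitely
many $q$.
\item\label{obs b} There is $k\leq m(n+e_0)$ such that $\dim I[\mathbf b]_k>\dim I_k$ for all
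$\mathbf b$ in a non-empty Zariski open set.
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\it Step 1.}
Choose $F$ with $c_1F\in\mathcal M$ and $F\notin\mathcal M[\langle1\rangle^{-1}]$. We may assume
that $F$ is homogeneous of degree $e$ in $Y$ and of degree $e'$ in $c$. The same $F$ works for
every $d\geq d_0$, since setting the additional variables to zero is a retraction of
$\mathcal M_{d,s}$ onto $\mathcal M_{d_0,s}$. Put $\kappa=2e+3$ and assume that
$N\geq s\kappa+\max(\kappa,e')$. We claim that $x_1\widehat F\notin I$.

Otherwise, Proposition~\ref{prop level} gives $\Psi\in\mathcal M$, of degree at most $\kappa$ in
$c$, such that $\tau_1^{-1}F-\Psi$ vanishes at all integer points $\mathbf a$ with
$|\mathbf a|=N+3$ and all $a_i\geq\kappa$. These are the lattice points of a simplex whose side
$N+3-s\kappa$ exceeds the degree of this polynomial in $c$. So the polynomial vanishes on the whole
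hyperplane, and $F=\tau_1\Psi$ on the hyperplane $\langle1\rangle=N+2$. Write
$\tau_1\Psi=\sum_l\Psi_l$, where $\Psi_l\in\mathcal M$ has degree $l$ in $c$. Substituting
$(N+2)c/\langle1\rangle$ for $c$, we get
$$
F=\sum_l\Big(\frac{N+2}{\langle1\rangle}\Big)^{l-e'}\Psi_l,
$$
contrary to the choice of $F$.

\noindent{\it Step 2.}
We use the following observation. Let $T_0,T_1$ be linear maps between two finite dimensional
spaces, and suppose that $T_0v=0$ and $T_1v\notin\operatorname{Im}T_0$ for some $v$. Then
$T_0+qT_1$ has larger rank than $T_0$ for all but finitely many $q$. Indeed, let the vectors
$T_0v_i$ form a basis of $\operatorname{Im}T_0$. The vectors $(T_0+qT_1)v_i$ together with $T_1v$
are independent for $q=0$, hence for almost all $q$, and they lie in the image of $T_0+qT_1$ if
$q\neq0$.

Let $\mathbf g=(g_f)$ be the syzygy of Proposition~\ref{prop syzygy}. We may take it homogeneous,
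of degree $m(N+2+e)$. In each degree, $I(q)$ is the image of a map $T_0+qT_1$, where $T_0$ has image
$I$ and
$$
T_0(\mathbf g)=\sum_fP_fg_f,\qquad T_1(\mathbf g)=\sum_f\sum_{j=1}^nf(X_j)E_jg_f.
$$
Both $\mathbf g$ and $x_1\mathbf g$ are killed by $T_0$. The Leibniz rule gives
$$
T_1(x_1\mathbf g)-x_1T_1(\mathbf g)=m\,x_1\sum_ff(X_1)g_f\equiv m\,x_1\widehat F\pmod I.
$$
By Step~1, at least one of $T_1(\mathbf g)$ and $T_1(x_1\mathbf g)$ is not in $I$. This proves
claim~\eqref{obs a}, with $e_0=e+3$.

For claim~\eqref{obs b}, consider the line $\mathbf b=(1+q,1,\dots,1)$. Here $T_0$ is as before and
$T_1(\mathbf g)=\sum_ff(X_1)g_f\equiv\widehat F$, which is not in $I$. So the rank increases at some
point of this line, and hence on a non-empty open subset of $\mathbb C^n$.
\end{proof}

\section{Limits of sums of evaluation functionals}\label{s4}

\subsection{The sets $\Sigma_k$}\label{s4.1}

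We view an element of the dual space $B^*$ as a function on the set of monomials of $B$. For a
finite set $U$ of monomials, $B^*_U$ denotes the space of functionals which vanish on all monomials
outside $U$. For $Y\in\mathbb C^d$, let $\delta_Y\in B^*$ be the evaluation at $Y$.

By a {\em relation of rank $k$} we mean a polynomial $G(Y_1,\dots,Y_k;\phi)$, in the coordinates of
the $Y_i$ and in finitely many values of $\phi\in B^*$, which vanishes whenever
$\phi=c_1\delta_{Y_1}+\dots+c_k\delta_{Y_k}$. Put
$$
\Sigma_k=\{\phi\in B^*\,\,|\,\,G(0,\dots,0;\phi)=0\text{ for every relation $G$ of rank }k\}.
$$
We have $\Sigma_0=\{0\}$, and each $\Sigma_k$ is closed under pointwise limits.

\begin{lemma}\label{lem dimension}
For every finite set $U$ of monomials, $\dim(\Sigma_k\cap B_U^*)\leq k(d+1)$.
\end{lemma}

\begin{proof}
Consider the map $\mathbb C^{k(d+1)}\to\mathbb C^U$ which sends $(Y,c)$ to the restriction of
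$\sum_ic_i\delta_{Y_i}$ to $U$. Every polynomial vanishing on its image is a relation of rank $k$.
Hence restriction to $U$ embeds $\Sigma_k\cap B^*_U$ into the closure of this image.
\end{proof}

\subsection{Adding one point}\label{s4.2}

A {\em weight} $w$ assigns a positive real number to each variable of $B$. We extend it additively
to monomials. For $\pi\in\mathbb C^d$ and $t>0$, let $t^w\pi$ be the point with coordinates
$t^{w(y_a)}\pi_a$. Given $L\geq0$, the functional $t^{-L}\delta_{t^w\pi}$ takes the value
$t^{w(\beta)-L}\beta(\pi)$ on a monomial $\beta$. We write
\begin{equation}\label{eq split}
t^{-L}\delta_{t^w\pi}=\delta^-_t+\delta^{w,L}_\pi+\delta_t^+,
\end{equation}
where the three summands are supported on the monomials of weight less than $L$, equal to $L$ and
greater than $L$, respectively. The middle one does not depend on $t$.

\begin{lemma}\label{lem add}
Assume that the finite set $U$ contains all monomials of weight less than $L$, and that
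$\phi+B_U^*\subset\Sigma_k$. Then
$\phi+\mu\delta_\pi^{w,L}+B^*_U\subset\Sigma_{k+1}$ for all $\mu\in\mathbb C$ and
$\pi\in\mathbb C^d$.
\end{lemma}

\begin{proof}
Let $G$ be a relation of rank $k+1$. For fixed $c_1$ and $Y_1$, the polynomial
$G(Y_1,\dots,Y_{k+1};\psi+c_1\delta_{Y_1})$ is a relation of rank $k$ in the remaining arguments.
Take $\theta\in\phi+B^*_U$ and
$$
c_1=\mu t^{-L},\qquad Y_1=t^w\pi,\qquad\psi=\theta-\mu\delta_t^-\in\Sigma_k.
$$
By \eqref{eq split}, we get
$G(t^w\pi,0,\dots,0;\theta+\mu\delta_\pi^{w,L}+\mu\delta_t^+)=0$. Now let $t\to0$.
\end{proof}

\subsection{Lines meeting $\Sigma_k$ in many points}\label{s4.3}

\begin{proposition}\label{prop lines}
Assume that $(d,k+1)$ has the division property. Let $w$ be a weight with integer values, $L$ a
positive integer and $\pi\in\mathbb C^d$. Let $U$ be a finite set containing every monomial $\beta$
with $w(\beta)<L$ and $\beta(\pi)\neq0$. If the inclusion
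$$
\phi+\mu\delta_\pi^{w,L}+B_U^*\subset\Sigma_k
$$
holds for $L+2$ different values of $\mu$, then it holds for all $\mu\in\mathbb C$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\theta\in\phi+\mathbb C\delta_\pi^{w,L}+B_U^*$ and a relation $G$ of
rank $k$ with $G(0;\theta)\neq0$. Since $1\in U$, we may perturb $\theta$ so that also
$\theta(1)\neq0$.

Put $s=k+1$. The element $G(Y_2,\dots,Y_s;\sum_{i=1}^sc_i\delta_{Y_i})$ belongs to
$\mathcal M_{d,s}$ and vanishes at $c_1=0$. By the division property, there are $l\geq0$ and a
polynomial $\Psi$ such that
\begin{equation}\label{eq divided}
\varphi(1)^l\,G(Y_2,\dots,Y_s;\varphi)=c_1\Psi(Y_1,\dots,Y_s;\varphi)
\end{equation}
whenever $\varphi=\sum_{i=1}^sc_i\delta_{Y_i}$. Fix $c_1$ and $Y_1$ and substitute
$\varphi=\psi+c_1\delta_{Y_1}$. The difference of the two sides becomes a relation of rank $k$ in
$(Y_2,\dots,Y_s;\psi)$. Hence \eqref{eq divided} also holds for $Y_2=\dots=Y_s=0$ and every
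$\psi\in\Sigma_k$.

By assumption, there are $L+2$ numbers $\mu$ with
$\theta-\mu\delta_\pi^{w,L}+B_U^*\subset\Sigma_k$. For each of them, take
$$
c_1=\mu t^{-L},\qquad Y_1=t^w\pi,\qquad\psi=\theta-\mu\delta_\pi^{w,L}-\mu\delta_t^-.
$$
Then $\psi\in\Sigma_k$ and $\varphi=\theta+\mu\delta_t^+$. So, for all $t>0$, we have
$$
t^L\,\theta(1)^l\,G(0;\theta+\mu\delta_t^+)=\mu\,\Psi(t^w\pi,0,\dots,0;\theta+\mu\delta_t^+).
$$
Every value of $\delta_t^+$ is a polynomial in $t$ without constant term. Therefore the coefficient
of $t^L$ in $\Psi(t^w\pi,0,\dots,0;\theta+\mu\delta_t^+)$ is a polynomial $\Phi(\mu)$ of degree at
most $L$. Comparing the coefficients of $t^L$, we obtain
$$
\theta(1)^lG(0;\theta)=\mu\,\Phi(\mu).
$$
The left hand side is a non-zero constant, so this equation has at most $L+1$ solutions.
This is a contradiction.
\end{proof}

\section{Failure of the division property}\label{s5}

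By Lemma~\ref{lem dimension}, one point accounts for at most $d+1$ parameters. In this section we
use Proposition~\ref{prop lines} to extract $d+2$ parameters from each of a large number of points.

\subsection{Variables and weights}\label{s5.1}

Let $\nu\geq6$ and $d=\nu+377$. We name the variables of $B$ as follows. There are $\nu$ variables
$z_1,\dots,z_\nu$, and $377=13\cdot29$ {\em auxiliary} variables
$$
u_{ij}\quad(1\leq i\leq13,\ 0\leq j\leq14),\qquad v_{ij}\quad(1\leq i\leq13,\ 0\leq j\leq13).
$$
Define a weight $\varpi$ and additive functions $\chi_1,\dots,\chi_{13}$ on monomials by
\begin{gather*}
\varpi(z_a)=13,\qquad\varpi(u_{ij})=1,\qquad\varpi(v_{ij})=2,\\
\chi_i(u_{ij})=66^j,\qquad\chi_i(v_{ij})=-11\cdot66^j,
\end{gather*}
with $\chi_i=0$ on all other variables. Let $Q$ be the set of monomials $\beta$ in the auxiliary
variables such that $\varpi(\beta)=13$ and $\chi_1(\beta)=\dots=\chi_{13}(\beta)$. Let
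$Q_0\subset Q$ be the subset on which this common value is zero. Put
$$
\gamma_j=u_{1j}u_{2j}\cdots u_{13,j},\qquad0\leq j\leq14.
$$

\begin{lemma}\label{lem Q}
We have $Q=Q_0\sqcup\{\gamma_0,\dots,\gamma_{14}\}$. The set $Q_0$ contains $364$ multiplicatively
independent monomials.
\end{lemma}

\begin{proof}
If $\beta\in Q\setminus Q_0$, then $\beta$ contains a variable with first index $i$, for every $i$.
As $\varpi(\beta)=13$, we get $\beta=\prod_iu_{i,j_i}$, and the equality of the $\chi_i(\beta)$
forces the $j_i$ to coincide. Further, $Q_0$ contains
$$
u_{ij}^{11}v_{ij}\quad\text{and}\quad v_{ij}^6u_{i,j+1},\qquad1\leq i\leq13,\quad0\leq j\leq13.
$$
When these $13\cdot28=364$ monomials are listed by increasing $j$, each contains a variable absent
from the preceding ones.
\end{proof}

Choose real numbers $\epsilon_1,\dots,\epsilon_{13}$ with sum zero such that the first twelve are
linearly independent over $\mathbb Q$. We take them so small that
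$|\sum_i\epsilon_i\chi_i|<\varpi/100$ on every variable. Consider the weights
$$
w_\pm=\varpi\pm\sum_{i=1}^{13}\epsilon_i\chi_i.
$$
A monomial with $\varpi\leq51$ has $w_\pm<52$, and one with $\varpi\geq53$ has $w_\pm>52$. Now let
$\varpi(\beta)=52$. If all $\chi_i(\beta)$ coincide, then $w_+(\beta)=w_-(\beta)=52$. Otherwise one
of these two weights is smaller than $52$ and the other one is larger.

Let $w_0$ be the weight equal to $56$ on the $z_a$ and to $1$ on the auxiliary variables. From now
on, $U$ denotes the finite set of monomials
$$
U=\{w_0<168\}\cup\{w_+<52\}\cup\{w_-<52\}.
$$
It contains every monomial which has degree at most $2$ in $z$ and degree at most $55$ in the
auxiliary variables. A {\em block of degree $a$} is a set $\{z^\alpha\beta\,\,|\,\,|\alpha|=a\}$,
where $\beta$ is a fixed monomial in the auxiliary variables. The set $U$ is a union of blocks of
degree at most $3$. The number $C$ of these blocks does not depend on $\nu$.

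\subsection{The functionals supported on $U$}\label{s5.2}

\begin{lemma}\label{lem fill}
There is $k_0$ such that $B^*_U\subset\Sigma_{k_0}$ and
$$
k_0(d+1)-|U|\leq379\,C\nu^2.
$$
\end{lemma}

\begin{proof}
Each of the three sets forming $U$ remains the same if we increase the values of its weight
slightly. We do this in such a way that all $z_a$ still have a common weight and different blocks
have different weights. We treat the three sets one after another. In each of them we go through
the blocks in the order of increasing weight, skipping those which were treated before.

Let $U'$ be the union of the blocks treated so far, and assume that $B^*_{U'}\subset\Sigma_k$. At
the start, $U'$ is empty and $k=0$. Let the next block have degree $a$ and weight $L$, with respect
to the current weight $w$. All monomials of smaller weight lie in $U'$. Let $\pi$ have
$z$-coordinates $\zeta\in\mathbb C^\nu$ and all auxiliary coordinates equal to $1$. Then
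$\delta_\pi^{w,L}$ is supported on the block. Identifying the functionals supported on the block
with $S^a\mathbb C^\nu$, we have $\delta_\pi^{w,L}=\zeta^a$. Apply Lemma~\ref{lem add} $\rho_a$
times and pass to the closure, using Subsection~\ref{s2.4}. This shows that the block can be added
to $U'$ at the cost of replacing $k$ by $k+\rho_a$.

Thus we may take for $k_0$ the sum of the numbers $\rho_a$ over all blocks. It remains to note that
$$
\rho_a(\nu+378)-\binom{\nu+a-1}{a}\leq379\,\nu^2\qquad\text{for }0\leq a\leq3.
$$
For $a\leq2$, this follows from $\rho_a\leq\nu$. For $a=3$, it follows from
$\rho_3\nu-\binom{\nu+2}{3}<\nu$ and $\rho_3\leq\nu^2$.
\end{proof}

\subsection{A point with too many parameters}\label{s5.3}

For $\zeta\in\mathbb C^\nu$ and $\lambda\in\mathbb C^Q$, define $\Theta(\zeta,\lambda)\in B^*$ by
$$
z^\alpha\mapsto\zeta^\alpha\quad(|\alpha|=4),\qquad
z^\alpha\beta\mapsto\lambda_\beta\zeta^\alpha\quad(|\alpha|=3,\ \beta\in Q),
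$$
and by zero on all other monomials. The monomials listed here are exactly those with $w_+=52$ which
do not belong to $U$.

Let $\Omega$ be the set of all $\lambda\in\mathbb C^Q$ for which there is
$\eta\in(\mathbb C^\times)^{377}$ with $\lambda_\beta=\beta(\eta)$ for all $\beta\in Q_0$. By
Lemma~\ref{lem Q}, it is the product of $\mathbb C^{15}$ and a torus of dimension at least $364$.
Hence
\begin{equation}\label{eq Omega}
\nu+\dim\Omega\geq\nu+379=d+2.
\end{equation}

\begin{proposition}\label{prop gain}
Assume that $(d,k+2)$ has the division property and that $\phi+B_U^*\subset\Sigma_k$. Then
\begin{equation}\label{eq gain}
\phi+\Theta(\zeta,\lambda)+B_U^*\subset\Sigma_{k+1}
\end{equation}
for all $\zeta\in\mathbb C^\nu$ and $\lambda\in\Omega$.
\end{proposition}

\begin{proof}
Fix $\zeta$. For $0\leq j\leq15$, let $\Omega_j$ be the set of all $\lambda$ for which there is
$\eta\in(\mathbb C^\times)^{377}$ with $\lambda_\beta=\beta(\eta)$ for all
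$\beta\in Q\setminus\{\gamma_0,\dots,\gamma_{j-1}\}$. Then $\Omega_{15}=\Omega$. We prove
\eqref{eq gain} for $\lambda\in\Omega_j$ by induction on $j$. If $\lambda\in\Omega_0$, then
$\Theta(\zeta,\lambda)\equiv\delta^{w_+,52}_{(\zeta,\eta)}$ modulo $B^*_U$, and
Lemma~\ref{lem add} applies.

Assume that the claim holds for $\Omega_j$, where $j\leq14$. Take $\lambda\in\Omega_{j+1}$ and a
corresponding point $\eta$. Let $\omega$ be a root of unity with $\omega^{66^{j+1}}=1$. For each
auxiliary variable $y$, multiply the $y$-coordinate of $\eta$ by $\omega^{\chi_1(y)}$. This
multiplies $\beta(\eta)$ by $\omega^{\chi_1(\beta)}$. It therefore changes neither the values of the
monomials in $Q_0$ nor those of the $\gamma_l$ with $l>j$, and it multiplies
$\gamma_j(\eta)\neq0$ by $\omega^{66^j}$. Consequently, the line through $\lambda$ on which only the
coordinate $\lambda_{\gamma_j}$ varies meets $\Omega_j$ in at least $66$ points.

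Let $w$ be the weight equal to $14$ on the $z_a$ and to $1$ on the auxiliary variables, and let
$L=55$. Let $\pi$ be the point with $z=\zeta$, with $u_{1j}=\dots=u_{13,j}=1$, and with all other
coordinates zero. We claim that a monomial $z^\alpha\beta$ of weight at most $55$ which does not
vanish at $\pi$ lies in $U$, unless $|\alpha|=3$ and $\beta=\gamma_j$. Indeed, we have
$|\alpha|\leq3$, and the claim is clear for $|\alpha|\leq2$. For $|\alpha|=3$, the factor $\beta$ is
a monomial of degree at most $13$ in $u_{1j},\dots,u_{13,j}$. If its degree is less than $13$, then
$\varpi(z^\alpha\beta)\leq51$. If its degree is $13$ and $\beta\neq\gamma_j$, then
$\varpi(z^\alpha\beta)=52$ and the $\chi_i(\beta)$ do not all coincide. In both cases
$z^\alpha\beta\in U$, as claimed.

The exceptional monomials $z^\alpha\gamma_j$ have weight exactly $55$. So $U$ satisfies the
assumption of Proposition~\ref{prop lines}. Moreover, adding $\mu$ to $\lambda_{\gamma_j}$ adds
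$\mu\delta_\pi^{w,55}$ to $\Theta(\zeta,\lambda)$, modulo $B_U^*$. Since $66\geq L+2$,
Proposition~\ref{prop lines}, applied to $\Sigma_{k+1}$, gives \eqref{eq gain} on the whole line,
and in particular at $\lambda$.
\end{proof}

\subsection{The dimension count}\label{s5.4}

\begin{theorem}\label{thm failure}
Let $\nu>24\cdot379\,C$ and $d=\nu+377$. Then the division property fails for $(d,s)$, for
some $s$.
\end{theorem}

\begin{proof}
Suppose that it holds for all $s$. Put $k_1=\lfloor\binom{\nu+3}{4}/\nu\rfloor$, so that
$$
\frac{\nu^3}{24}\leq k_1\leq\binom{\nu+2}{3}.
$$
By Lemma~\ref{lem fill} and $k_1$ applications of Proposition~\ref{prop gain}, the image of the map
\begin{align*}
B_U^*\times(\mathbb C^\nu\times\Omega)^{k_1}&\longrightarrow B^*,\\
\big(\psi,(\zeta_l,\lambda^{(l)})_l\big)&\longmapsto\psi+\sum_{l=1}^{k_1}\Theta(\zeta_l,\lambda^{(l)})
\end{align*}
lies in $\Sigma_{k_0+k_1}$. This image is supported on a fixed finite set of monomials.

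The map is generically finite. Indeed, restriction to $U$ recovers $\psi$. Restriction to the
monomials $z^\alpha$ with $|\alpha|=4$ recovers $\sum_l\zeta_l^4$. By Theorem~\ref{thm AH}, a general
sum of this form comes from only finitely many tuples $(\zeta_l)$. In each of these tuples the cubes
$\zeta_l^3$ are linearly independent, because $k_1\leq\dim S^3\mathbb C^\nu$ and so the tuples with
dependent cubes form a proper closed subset. Finally, for $\beta\in Q$, restriction to the monomials
$z^\alpha\beta$ with $|\alpha|=3$ recovers $\sum_l\lambda^{(l)}_\beta\zeta_l^3$, and hence all
$\lambda_\beta^{(l)}$.

Lemma~\ref{lem dimension} and \eqref{eq Omega} now give
$$
|U|+k_1(d+2)\leq(k_0+k_1)(d+1).
$$
By Lemma~\ref{lem fill}, this implies $\nu^3/24\leq k_1\leq379\,C\nu^2$, contrary to the choice
of $\nu$.
\end{proof}

\section{Application to deformed diagonal harmonics}\label{s6}

Theorems~\ref{thm obstruction} and~\ref{thm failure} together give our main result.

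\begin{theorem}\label{thm main}
There are integers $r_0$, $n_0$ and $e_0$ such that the following holds for all $r\geq r_0$, all
$n\geq n_0$ and every group $G(m,p,n)$ acting on $r$ sets of variables.
\begin{enumerate}[$($a$)$]
\item There is a degree $k\leq m(n+e_0)$ such that
$$
\dim\big(R/I(q)\big)_k<\dim(R/I)_k
$$
for all but finitely many $q\in\mathbb C$.
\item There is a degree $k\leq m(n+e_0)$ such that
$$
\dim\big(R/I[\mathbf b]\big)_k<\dim(R/I)_k
$$
for all $\mathbf b$ in a non-empty Zariski open subset of $\mathbb C^n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor main}
For $r\geq r_0$, $n\geq n_0$ and generic $q$, the space of deformed diagonal harmonics has strictly
smaller dimension than the space of diagonal harmonics. Thus the conjecture of Bergeron, Borie and
Thi\'ery fails for $S_n$, and for every group $G(m,p,n)$, as soon as $n\geq n_0$.
\end{corollary}

\begin{proof}
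By Subsection~\ref{s2.2}, in every degree the generic dimension is at most the dimension at $q=0$.
By Theorem~\ref{thm main}, it is smaller in at least one degree.
\end{proof}

We have not tried to optimize the constants. The estimate $C\leq4\binom{544}{167}<2^{546}$ shows that
one can take $r_0=10^{169}$. The argument does not exhibit the polynomial $F$ of
Definition~\ref{def division}, and it does not determine the least number of sets of variables for
which the conjecture fails for $S_n$. In particular, it leaves open whether three sets suffice.

\begin{thebibliography}{BGW}

\bibitem[AH]{AH} J.~Alexander, A.~Hirschowitz. Polynomial interpolation in several variables.
J. Algebraic Geom. {\bf 4} (1995), 201--222.

\bibitem[Be]{Be} F.~Bergeron. Multivariate diagonal coinvariant spaces for complex reflection groups.
Adv. Math. {\bf 239} (2013), 97--108.

\bibitem[BBT]{BBT} F.~Bergeron, N.~Borie, N.~M.~Thi\'ery. Deformed diagonal harmonic polynomials for
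complex reflection groups. Proceedings of FPSAC 2011. arXiv:1011.3654.

\bibitem[BGW]{BGW} F.~Bergeron, A.~Garsia, N.~Wallach. Harmonics for deformed Steenrod operators.
arXiv:0812.3566.

\bibitem[BO]{BO} M.~C.~Brambilla, G.~Ottaviani. On the Alexander--Hirschowitz theorem.
J. Pure Appl. Algebra {\bf 212} (2008), 1229--1251.

\bibitem[BB]{BB} W.~Buczy\'nska, J.~Buczy\'nski. Secant varieties to high degree Veronese
reembeddings, catalecticant matrices and smoothable Gorenstein schemes.
J. Algebraic Geom. {\bf 23} (2014), 63--90.

\bibitem[DM]{DM} M.~D'Adderio, L.~Moci. On a conjecture of Hivert and Thi\'ery about Steenrod
operators. J. Algebra {\bf 354} (2012), 158--179.

\bibitem[Do]{Do} V.~Dotsenko. Twisted logarithmic de Rham complexes and the rational hit conjecture.
Preprint arXiv:2610.26028.

\bibitem[Dr]{Dr} J.~Draisma. A tropical approach to secant dimensions.
J. Pure Appl. Algebra {\bf 212} (2008), 349--363.

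\bibitem[Er1]{Er1} E.~Ercan. Multivariate diagonal harmonics: character polynomials and proofs of two
conjectures of Bergeron. Preprint arXiv:2611.00629.

\bibitem[Er2]{Er2} E.~Ercan. Counterexamples to Haiman's conjectures in every dimension greater than
two. Preprint arXiv:2611.41207.

\bibitem[Ha1]{Ha1} M.~Haiman. Hilbert schemes, polygraphs and the Macdonald positivity conjecture.
J. Amer. Math. Soc. {\bf 14} (2001), 941--1006.

\bibitem[Ha2]{Ha2} M.~Haiman. Vanishing theorems and character formulas for the Hilbert scheme of
points in the plane. Invent. Math. {\bf 149} (2002), 371--407.

\bibitem[HT]{HT} F.~Hivert, N.~M.~Thi\'ery. Deformation of symmetric functions and the rational
Steenrod algebra. In: Invariant theory in all characteristics, CRM Proc. Lecture Notes {\bf 35},
Amer. Math. Soc., 2004, 91--125.

\bibitem[Ia]{Ia} A.~Iarrobino. Reducibility of the families of $0$-dimensional schemes on a variety.
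Invent. Math. {\bf 15} (1972), 72--77.

\bibitem[MV]{MV} V.~Mazorchuk, E.~Vishnyakova. Harish-Chandra modules over invariant subalgebras in a
skew-group ring. Asian J. Math. {\bf 25} (2021), 431--454.

\bibitem[Va]{Va} F.~Vaccarino. The ring of multisymmetric functions.
Ann. Inst. Fourier {\bf 55} (2005), 717--731.

\bibitem[Wo]{Wo} R.~M.~W.~Wood. Problems in the Steenrod algebra.
Bull. London Math. Soc. {\bf 30} (1998), 449--517.

\end{thebibliography}

\end{document}
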